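# Complex structures on $\mathbb R^4$ with no nonconstant maps to compact complex spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Scala, Kasuya and Zuddas proved that their non-Kähler complex surfaces $E(\rho_1,\rho_2)$, diffeomorphic to $\mathbb R^4$, do not embed in smooth compact complex surfaces. We extend this to all meromorphic maps and to a large class of targets of arbitrary dimension. For generic small deformations of these surfaces we remove every restriction on the target: each meromorphic map to a compact complex space factors through a fixed fibration over $\mathbb P^1$. As a consequence, every connected noncompact complex manifold of dimension at least two has another complex structure for which all meromorphic maps to compact complex spaces are constant.

## 1. Introduction

Manifolds are Hausdorff and second countable, and complex spaces are reduced. Meromorphic maps are taken in Remmert's sense. On a manifold they are holomorphic outside an analytic set of codimension at least two. We write $\Delta(r)$ and $\Delta^*(r)$ for the disc and punctured disc of radius $r$, and $\|h\|_r=\max_{|v|\le r}|h(v)|$.

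### Previous results

For $1<\rho_2<\rho_1^{-1}$, Di Scala, Kasuya and Zuddas [DKZ1] constructed a complex surface $E=E(\rho_1,\rho_2)$ diffeomorphic to $\mathbb R^4$, with a holomorphic surjection $f:E\to\mathbb P^1$. It is of *Calabi–Eckmann type*: it contains a null-homotopic compact complex curve. In [DKZ2] they proved the following.

* $E$ does not embed in a smooth compact complex surface. This is their main theorem.
* Every meromorphic function on $E$ is pulled back by $f$.
* Every connected noncompact oriented 4-manifold has a complex structure of Calabi–Eckmann type.

They also record Enoki's observation that no compact complex surface is of Calabi–Eckmann type. Kasuya and Zuddas [KZ] later showed that $E$ is exhausted by strictly pseudoconcave balls.

Stokes' theorem excludes embeddings of $E$ in Kähler manifolds. For non-Kähler targets, the arguments in [DKZ2] use the classification of surfaces. Enoki's obstruction fails in every higher dimension, as the Calabi–Eckmann manifolds show.

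In a related direction, there are neighbourhoods of curves that are not algebraizable [L, FLS], or that have no nonconstant meromorphic functions [FL, FR]. Neither property excludes embeddings in general compact manifolds, which may themselves have no nonconstant meromorphic functions. I know of no earlier result that excludes all compact targets.

### New results

The fibre of $E$ over $v\in\Delta^*(\rho_1)$ is $\mathbb C^*/v^{\mathbb Z}$. For a small $\varepsilon_0>0$, put
$$\mathcal H=\{h\in\mathcal O(\mathbb C):\|h\|_1<\varepsilon_0\}.$$
For $h\in\mathcal H$, the same construction with fibres $\mathbb C^*/(ve^{h(v)})^{\mathbb Z}$ gives a surface $f:E_h\to\mathbb P^1$ diffeomorphic to $\mathbb R^4$, and $E_0=E(\rho_1,\rho_2)$. Details are in Section 2. We say that a map $E_h\dashrightarrow X$ *factors through $f$* if it equals $\psi\circ f$ for a holomorphic $\psi:\mathbb P^1\to X$. Such a map has rank at most one everywhere.

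The first theorem applies to the original surfaces. A complex manifold is *pluriclosed* if it has a Hermitian form $\omega$ with $\partial\bar\partial\omega=0$.

**Theorem A.** *Let $h\in\mathcal H$ be arbitrary, for instance $h=0$. Every meromorphic map $E_h\dashrightarrow X$ factors through $f$ if $X$ is one of the following:*

1. *a compact complex space of dimension at most two, possibly singular;*
2. *a compact pluriclosed manifold of any dimension;*
3. *the top of a tower $X=X_k\to\dots\to X_0=\{\mathrm{pt}\}$ of holomorphic fibre bundles with compact connected pluriclosed fibres.*

This contains the main theorem of [DKZ2], and its proof uses no classification. Case 3 includes all Calabi–Eckmann manifolds.

The second theorem has no hypothesis on the compact target. Fix $0<\rho_0<\rho_1$. Call a subset of $\mathcal O(\mathbb C)$ *thin* if it is a countable union of Lipschitz images, for the norm $\|\cdot\|_{\rho_0}$, of subsets of finite-dimensional spaces $\mathbb C^N$. The number $N$ may vary.

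**Theorem B.** *There is a thin set $Z$ such that, for every $h\in\mathcal H\setminus Z$, every meromorphic map from $E_h$ to any compact complex space factors through $f$. In particular, $E_h$ has no holomorphic embedding or immersion into a compact complex space of any dimension.*

*Moreover, for a residual set of $h\in\mathcal H$, all fibres with $t\neq0$ of the holomorphic family $(E_{th})_{|t|<1}$ have this property. The central fibre of this family is $E(\rho_1,\rho_2)$.*

The third theorem removes even the maps to curves.

**Theorem C.** *Let $(M,J)$ be a connected noncompact complex manifold of dimension $n\ge2$, and let $K\subset M$ be compact. The smooth manifold $M$ has a complex structure $J'$ of Calabi–Eckmann type, equal to $J$ near $K$, such that every meromorphic map from $(M,J')$ to a compact complex space is constant.*

Theorem C applies to $\mathbb R^{2n}$ for every $n\geq2$. By [DKZ2] it also applies to every connected noncompact oriented 4-manifold, including every exotic $\mathbb R^4$. Its conclusion fails for compact $M$, because of the identity map, and for $n=1$, because Riemann surfaces have nonconstant meromorphic functions.

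I do not determine whether $Z$ can be taken empty. For $E(\rho_1,\rho_2)$ itself, the result proved here is Theorem A.

Theorem A rests on Ivashkovich's Hartogs extension theorem [I]. For Theorem B, we show that any one complex manifold receives maps that are nonconstant along the fibres from only a thin set of the $E_h$. This uses the classical finiteness mechanism of Cartan–Serre, Siegel and Andreotti [A], in which a bound on a compact set propagates to a neighbourhood of it. Kuranishi's theorem then reduces all compact targets to countably many manifolds.

## 2. The surfaces $E_h$

Let $p:T\to\Delta(1)$ be Kodaira's elliptic fibration with one fibre of type $I_1$, as used in [DKZ1, DKZ2]. There is a local biholomorphism
$$\mathbb C^*\times\Delta(1)\to T,\qquad (z,w)\mapsto[z,w],$$
onto the complement of the node, with $p[z,w]=w$. For $w\ne0$ we have $[z,w]=[z',w]$ exactly when $z'/z\in w^{\mathbb Z}$. The branches of
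$$\varphi(w)=\exp\Big(\frac{(\log w)^2}{4\pi i}-\frac{\log w}{2}\Big)$$
differ by integer powers of $w$. Hence $\pi(u,w)=[u\varphi(w),w]$ is single-valued on $\mathbb C^*\times\Delta^*(1)$.

Put $A=\{1<|u|<\rho_2\}$. The map $\pi$ embeds $\overline A\times\Delta^*(1/\rho_2)$ as a closed subset of $p^{-1}(\Delta^*(1/\rho_2))$.

Choose $\varepsilon_0$ so small that, for all $h\in\mathcal H$, the function
$$q(v)=q_h(v)=ve^{h(v)}$$
is injective and satisfies $|q|<1/\rho_2$ near $\overline{\Delta(\rho_1)}$. Define $E_h$ by gluing
$$W_h=p^{-1}\big(q(\Delta(\rho_1))\big)\qquad\text{and}\qquad V=A\times\{\rho_0<|v|\le\infty\}$$
through $(u,v)\sim\pi(u,q(v))$ for $\rho_0<|v|<\rho_1$. Set $f=q^{-1}\circ p$ on $W_h$ and $f=v$ on $V$. Each fibre of $f$ lies in one of the two pieces, so $E_h$ is Hausdorff.

For $h=0$ this is the definition of $E(\rho_1,\rho_2)$. Performing the gluing for all $th$, $|t|<1$, gives a complex threefold with a holomorphic submersion to $\Delta(1)$ whose fibres are the $E_{th}$.

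**Lemma 1.** *Each $E_h$ is diffeomorphic to $E_0$, and hence to $\mathbb R^4$.*

*Proof.* The isotopy $q_{th}$, $0\le t\le1$, of the ring $\{\rho_0\le|v|\le\rho_1\}$ is generated by a time-dependent vector field with compact support in $\Delta^*(1/\rho_2)$. By the Jordan curve theorem, its time-one map sends $\Delta(\rho_1)$ onto $q(\Delta(\rho_1))$.

The map $p$ is a proper submersion over $\Delta^*(1/\rho_2)$. Using a partition of unity, lift the field to $T$ so that it has no $u$-component on $\pi(\overline A\times\Delta^*(1/\rho_2))$. The time-one map of the lift sends $W_0$ onto $W_h$. It sends $\pi(u,v)$ to $\pi(u,q(v))$ on the gluing region. Together with the identity of $V$, it gives the required diffeomorphism. ∎

Put $\Omega=V\cup(\mathbb C^*\times\Delta^*(\rho_1))\subset\mathbb C^*\times\mathbb P^1$. We use two local biholomorphisms whose domains do not depend on $h$:

* $a_h:\Omega\to E_h$, equal to the inclusion on $V$ and to $\pi(u,q(v))$ for $0<|v|<\rho_1$;
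* $b_h:\mathbb C^*\times\Delta(\rho_1)\to E_h$, given by $b_h(z,v)=[z,q(v)]$.

For a map $g$ defined on an open subset of $E_h$, write $\Phi=g\circ a_h$ and $\Psi=g\circ b_h$. For $0<|v|<\rho_1$, wherever the terms are defined,
$$\Phi(q(v)u,v)=\Phi(u,v),\qquad \Psi(q(v)z,v)=\Psi(z,v),\tag{1}$$
$$\Phi(u,v)=\Psi\big(u\,\varphi(q(v)),v\big).\tag{2}$$

The fields $u\partial_u$ and $z\partial_z$ define a holomorphic vector field $\xi$ on $E_h$, which extends over the node by Hartogs' theorem. It is tangent to the fibres and nonzero away from the node.

If a meromorphic map $g$ on $E_h$ satisfies $dg(\xi)=0$ on a nonempty open set, then it factors through $f$. Indeed, the equation holds wherever $g$ is holomorphic, by the identity principle. Each fibre stays connected after removing a discrete set, so $g=\psi\circ f$ for some map $\psi$. Local sections of $f$ avoiding the indeterminacy points show that $\psi$ is holomorphic.

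**Lemma 2.** *Let $g$ be a meromorphic map from a connected complex surface to a compact complex space $X$. Then $g=\mu\circ g_1$, where $g_1$ is a meromorphic map to a compact connected complex manifold $X_1$, the map $\mu:X_1\to X$ is holomorphic, and $\dim X_1\le\dim X$.*

*Proof.* The smallest analytic subset of $X$ containing the image of $g$ is irreducible. Let $\mu$ be a resolution of it. By minimality, the image of $g$ meets the Zariski open set over which $\mu$ is an isomorphism. Thus $g_1=\mu^{-1}\circ g$ is meromorphic. ∎

## 3. Proof of Theorem A

We use the two-dimensional case of the Main Theorem of [I]. "Length" means one-dimensional Hausdorff measure.

**Theorem (Ivashkovich).** *Let $F$ be a compact pluriclosed manifold, $U\subset\Delta(1)$ a nonempty open set, and $0<r<1$. Every meromorphic map*
$$(U\times\Delta(1))\cup(\Delta(1)\times\{r<|s|<1\})\dashrightarrow F$$
*extends meromorphically to the complement in $\Delta(1)^2$ of a closed set of zero length.*

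**Lemma 3.** *Let $F$ be a compact pluriclosed manifold. If a meromorphic map $\Phi:\Omega\dashrightarrow F$ satisfies $\Phi(q(v)u,v)=\Phi(u,v)$ for $0<|v|<\rho_1$, then $\partial_u\Phi\equiv0$.*

*Proof.* The map $G(x,s)=\Phi(e^x,1/s)$ is meromorphic on
$$\big(\{0<\operatorname{Re}x<\log\rho_2\}\times\mathbb C\big)\cup\big(\mathbb C\times\{|s|>1/\rho_1\}\big).$$
Apply Ivashkovich's theorem in each bidisc $\Delta(k)^2$, for integers $k>1/\rho_1$. Add the countably many indeterminacy points to the exceptional set. A closed set of zero length does not disconnect a domain in $\mathbb C^2$, so the extensions agree. Thus $G$ extends holomorphically to the complement of a closed set of zero length in $\mathbb C^2$.

For $\operatorname{Re}y<\log\rho_1$ we have
$$G\big(x+y+h(e^y),e^{-y}\big)=G(x,e^{-y}).\tag{3}$$
Both substitutions are local biholomorphisms of $\mathbb C^2$. So both sides are holomorphic outside a closed set of zero length, and (3) holds on the whole complement of that set.

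The image of the entire function $q$ is open, connected and unbounded, and contains $0$. It therefore contains an arc of the unit circle. Hence there are uncountably many $v\in\mathbb C^*$ such that $|q(v)|=1$, the number $q(v)$ is not a root of unity, and $\Phi$ has no indeterminacy point on $A\times\{v\}$.

For such $v$, equation (3) gives $\Phi(q(v)u,v)=\Phi(u,v)$ on a dense subset of $A$, and hence on $A$. A holomorphic map on $A$ invariant under an irrational rotation is constant. Thus $\partial_u\Phi$ vanishes on uncountably many annuli $A\times\{v\}$, and so it vanishes identically. ∎

Case 2 of Theorem A follows from (1) and Lemma 3. Every compact complex manifold of dimension at most two is pluriclosed, by Gauduchon's theorem [Ga]. So case 1 follows from Lemma 2.

For case 3 we use induction on $k$. The composite $E_h\dashrightarrow X_k\to X_{k-1}$ has the form $\psi\circ f$. The given map therefore lifts to the bundle $\psi^*X_k\to\mathbb P^1$, whose fibre $F$ is compact and pluriclosed. Its structure group is the complex Lie group $\operatorname{Aut}(F)$. By Grauert's Oka principle [Gr], the bundle is holomorphically trivial over $\mathbb P^1\setminus\{0\}\cong\mathbb C$.

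In this trivialization, the lift composed with $a_h$ is $(u,v)\mapsto(v,\Phi_1(u,v))$, and $\Phi_1:\Omega\dashrightarrow F$ satisfies the hypothesis of Lemma 3. Hence $\partial_u\Phi_1=0$, and the map factors through $f$. ∎

## 4. Maps to a fixed manifold

Fix $\rho'\in(\rho_0,\rho_1)$ and a concentric annulus $A'\Subset A$. Put
$$E'_h=f^{-1}(\Delta(\rho'))\cup\big(A'\times\{\rho_0<|v|\le\infty\}\big).$$
This is a connected, relatively compact open subset of $E_h$.

Let $Y$ be a connected complex manifold, not necessarily compact, with a Riemannian distance $d$. Define $Z(Y)$ to be the set of $h\in\mathcal H$ for which there are a closed discrete set $I\subset E'_h$ and a holomorphic map $g:E'_h\setminus I\to Y$ with $dg(\xi)\not\equiv0$.

**Proposition 4.** *The set $Z(Y)$ is thin.*

We need two lemmas. The first allows us to subtract nearby maps into $Y$.

**Lemma 5.** *Let $F_*:S\to Y$ be a holomorphic map from a Stein manifold, and let $K\subset S$ be compact. There are $\delta,C>0$ and a holomorphic map $\Theta$ from a neighbourhood of the graph of $F_*$ to some $\mathbb C^m$ such that*
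$$C^{-1}d(y,y')\le|\Theta(x,y)-\Theta(x,y')|\le C\,d(y,y')$$
*whenever $x\in K$ and $y,y'$ are within distance $\delta$ of $F_*(x)$.*

*Proof.* The graph is a Stein submanifold of $S\times Y$. By Siu's theorem [S] it has a Stein open neighbourhood. Let $\Theta$ be a holomorphic embedding of that neighbourhood in some $\mathbb C^m$. A smooth embedding is bi-Lipschitz on compact sets. ∎

For a holomorphic map $F$ that is $\delta$-close to $F_*$ on $K$, we write $\Theta F$ for the holomorphic function $x\mapsto\Theta(x,F(x))$.

The second lemma says that a parametrized elliptic curve, together with its modulus, is controlled by any small piece of it. Let $\mathcal P$ be the space of pairs $(q,\gamma)$, where $0<|q|<1$ and $\gamma:\mathbb C^*\to Y$ is holomorphic with $\gamma(qz)=\gamma(z)$. Give it the topology of locally uniform convergence.

**Lemma 6.** *Let $(q_*,\gamma_*)\in\mathcal P$ with $\gamma_*$ nonconstant. Let $B\subset\mathbb C^*$ be a closed disc and $K\subset\mathbb C^*$ a compact set. There is a constant $C$ such that all $(q,\gamma),(\tilde q,\tilde\gamma)$ in some neighbourhood of $(q_*,\gamma_*)$ in $\mathcal P$ satisfy*
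$$|q-\tilde q|+\max_Kd(\gamma,\tilde\gamma)\le C\max_Bd(\gamma,\tilde\gamma).$$

*Proof.* Enlarge $K$ to a closed annulus centred at $0$ whose interior contains $B$ and $\{|q_*|\le|z|\le1\}$. Let $K'\subset\mathbb C^*$ be a closed annulus containing $K$ in its interior.

If the lemma fails, there are sequences $(q_k,\gamma_k)$ and $(\tilde q_k,\tilde\gamma_k)$ converging to $(q_*,\gamma_*)$ with
$$\epsilon_k:=|q_k-\tilde q_k|+\max_Kd(\gamma_k,\tilde\gamma_k)>k\max_Bd(\gamma_k,\tilde\gamma_k).$$
The derivatives also converge locally uniformly, so the maps are uniformly Lipschitz on compact sets.

There is an $n_0$ such that, for large $k$, every $z\in K'$ has $q_k^nz\in K$ for some $|n|\le n_0$. By periodicity,
$$d(\gamma_k(z),\tilde\gamma_k(z))\le d\big(\gamma_k(q_k^nz),\tilde\gamma_k(q_k^nz)\big)+d\big(\tilde\gamma_k(q_k^nz),\tilde\gamma_k(\tilde q_k^{\,n}z)\big)\le C\epsilon_k.$$
Apply Lemma 5 to $\gamma_*$ and $K'$. The holomorphic functions $(\Theta\gamma_k-\Theta\tilde\gamma_k)/\epsilon_k$ are uniformly bounded on $K'$ and tend to zero on $B$. By Vitali's theorem they tend to zero uniformly on $K$. Hence
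$$\max_Kd(\gamma_k,\tilde\gamma_k)=o(\epsilon_k).$$

Now choose $z$ with $|z|=1$ such that the differential of $\gamma_*$ at $q_*z$ is nonzero. For large $k$, the maps $\gamma_k$ are uniformly bi-Lipschitz on a fixed disc about $q_*z$. Using periodicity again, for some $c>0$,
$$c|q_k-\tilde q_k|\le d\big(\gamma_k(q_kz),\gamma_k(\tilde q_kz)\big)\le d\big(\gamma_k(z),\tilde\gamma_k(z)\big)+d\big(\tilde\gamma_k(\tilde q_kz),\gamma_k(\tilde q_kz)\big)=o(\epsilon_k).$$
Thus $\epsilon_k=o(\epsilon_k)$, which is impossible since $\epsilon_k>0$. ∎

### Proof of Proposition 4

**Step 1. Reduction to a local statement.** Let $(h,g)$ be as in the definition of $Z(Y)$. Since $f$ is proper over $\Delta(\rho')$, the values $v\in\Delta(\rho')$ whose fibre meets $I$ form a closed discrete set. By the identity principle, the values for which $g$ is constant on the fibre cannot accumulate outside this set. So there are rational numbers $\rho_0<r<R<\rho'$ such that:

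(a) every fibre over $\mathcal R=\{r\le|v|\le R\}$ avoids $I$, and $g$ is nonconstant on it.

The preimages of $I$ under $a_h$ and $b_h$ are locally finite. We can therefore choose closed discs $B_{\rm out}\subset A'$ and $B_{\rm in}\subset\mathbb C^*$, with rational centres and radii, such that:

(b) $\Phi$ is holomorphic near $K_{\rm out}=B_{\rm out}\times\{r\le|v|\le\infty\}$;

(c) $\Psi$ is holomorphic near $K_{\rm in}=B_{\rm in}\times\{|v|\le R\}$.

There are countably many choices of $(r,R,B_{\rm out},B_{\rm in})$. Fix one, and let $\mathcal S$ be the set of all pairs $(h,g)$ satisfying (a)–(c). Give $\mathcal S$ the topology induced by the data
$$h,\qquad\Phi|_{K_{\rm out}},\qquad\Psi|_{K_{\rm in}},\qquad\Phi|_{\mathbb C^*\times\mathcal R},\qquad\Psi|_{\mathbb C^*\times\mathcal R},$$
each with the compact-open topology. This topology is second countable.

By Lindelöf's theorem, it suffices to prove the following. Every $(h_*,g_*)\in\mathcal S$ has a neighbourhood $\mathcal U$ with a map $\Lambda:\mathcal U\to\mathbb C^N$ such that
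$$\|h-\tilde h\|_{\rho_0}\le C\,|\Lambda(h,g)-\Lambda(\tilde h,\tilde g)|\qquad\text{for all }(h,g),(\tilde h,\tilde g)\in\mathcal U.\tag{4}$$
Indeed, (4) makes $h$ a well-defined Lipschitz function on $\Lambda(\mathcal U)$.

Below we shrink $\mathcal U$ finitely many times. Constants are independent of $v$ and of the two elements of $\mathcal U$. Both $K_{\rm out}$ and $K_{\rm in}$ are closed bidiscs, so Lemma 5 applies to $\Phi_*$ and $\Psi_*$ on slightly larger bidiscs. Call the resulting maps $\Theta_{\rm out}$ and $\Theta_{\rm in}$.

**Step 2. Comparison over $\mathcal R$.** Choose a closed disc $B$ in the interior of $B_{\rm out}$. Define
$$\begin{aligned}
\alpha(v)&=\max_{u\in B_{\rm out}}d\big(\Phi(u,v),\tilde\Phi(u,v)\big)&&(|v|\ge r),\\
\alpha_0(v)&=\max_{u\in B}d\big(\Phi(u,v),\tilde\Phi(u,v)\big)&&(|v|\ge r),\\
\beta(v)&=|h(v)-\tilde h(v)|+\max_{z\in B_{\rm in}}d\big(\Psi(z,v),\tilde\Psi(z,v)\big)&&(|v|\le R).
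\end{aligned}$$
We claim that
$$\alpha+\beta\le C\alpha_0\quad\text{and}\quad\alpha\le C\beta\qquad\text{on }\mathcal R.\tag{5}$$

By (1), the pairs $(q(v),\Phi(\cdot,v))$ and $(q(v),\Psi(\cdot,v))$ belong to $\mathcal P$. They depend continuously on $v\in\mathcal R$ and $(h,g)\in\mathcal S$, and their maps are nonconstant by (a). Since $\mathcal R$ is compact, Lemma 6 applies to them with a constant independent of $v$, once $\mathcal U$ is small.

Also $|h-\tilde h|\le C|q-\tilde q|$ on $\mathcal R$, because $q/\tilde q=e^{h-\tilde h}$ and $h-\tilde h$ is small. So, for any fixed compact $K\subset\mathbb C^*$,
$$|h(v)-\tilde h(v)|+\max_{u\in K}d\big(\Phi(u,v),\tilde\Phi(u,v)\big)\le C\alpha_0(v),\tag{6}$$
$$|h(v)-\tilde h(v)|+\max_{z\in K}d\big(\Psi(z,v),\tilde\Psi(z,v)\big)\le C\beta(v).\tag{7}$$

Write $v=e^y$ with $0\le\operatorname{Im}y<2\pi$. Compute $\lambda=\varphi(q(v))$ using $\log q(v)=y+h(v)$, and define $\tilde\lambda$ in the same way. These numbers stay in a fixed compact subset of $\mathbb C^*$, and $|\lambda-\tilde\lambda|\le C|h(v)-\tilde h(v)|$.

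For small $\mathcal U$, the maps $\tilde\Phi(\cdot,v)$ and $\tilde\Psi(\cdot,v)$ are uniformly Lipschitz on $K$, by Cauchy's estimates. Take $K$ large. For $z\in B_{\rm in}$, equation (2) gives
$$\begin{aligned}
d\big(\Psi(z,v),\tilde\Psi(z,v)\big)&=d\big(\Phi(z/\lambda,v),\tilde\Phi(z/\tilde\lambda,v)\big)\\
&\le\max_{u\in K}d\big(\Phi(u,v),\tilde\Phi(u,v)\big)+C|\lambda-\tilde\lambda|.
\end{aligned}$$
With (6), this proves the first inequality in (5). Likewise, for $u\in B_{\rm out}$,
$$d\big(\Phi(u,v),\tilde\Phi(u,v)\big)\le\max_{z\in K}d\big(\Psi(z,v),\tilde\Psi(z,v)\big)+C|\lambda-\tilde\lambda|.$$
With (7), this proves the second.

**Step 3. Propagation of the bound.** Fix $s\in(r,R)$ and put $m=\max_{|v|=s}\alpha_0(v)$. By (5), $\alpha+\beta\le Cm$ on $|v|=s$.

Apply the maximum principle to $\Theta_{\rm out}\Phi-\Theta_{\rm out}\tilde\Phi$ on the discs $\{u\}\times\{s\le|v|\le\infty\}$. This gives $\alpha\le Cm$ for $|v|\ge s$.

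Apply it also to $h-\tilde h$, and to $\Theta_{\rm in}\Psi-\Theta_{\rm in}\tilde\Psi$ on the discs $\{z\}\times\{|v|\le s\}$. This gives $\beta\le Cm$ for $|v|\le s$. The second inequality in (5) then gives $\alpha\le Cm$ for $r\le|v|\le s$. Altogether,
$$\|h-\tilde h\|_{\rho_0}\le Cm,\qquad\max_{K_{\rm out}}d(\Phi,\tilde\Phi)\le Cm.\tag{8}$$

**Step 4. Finitely many values suffice.** Put $G=\Theta_{\rm out}\Phi-\Theta_{\rm out}\tilde\Phi$ and $L=B\times\{|v|=s\}$. By Lemma 5, the number $m'=\max_L|G|$ is comparable to $m$. By (8), $|G|\le Cm'$ on $K_{\rm out}$.

The compact set $L$ lies in the interior of $K_{\rm out}$. Cauchy's estimates therefore give a constant $C_1$ such that
$$|G(x)-G(x')|\le C_1m'\,|x-x'|\qquad(x,x'\in L).$$
Choose a finite $1/(2C_1)$-dense subset $P\subset L$. It does not depend on the two elements of $\mathcal U$. Then $m'\le\max_P|G|+m'/2$, so $m'\le2\max_P|G|$.

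Set $\Lambda(h,g)=\big((\Theta_{\rm out}\Phi)(x)\big)_{x\in P}$. The first inequality in (8) now gives (4). ∎

## 5. Proof of Theorem B

We use Kuranishi's theorem in the following form ([Ku]; see also [MK, Chapter 4]). Let $J$ be a complex structure on a closed smooth manifold. There is a smooth proper holomorphic family $\mathcal X\to S$, over an analytic subset $S$ of a finite-dimensional ball, such that every complex structure sufficiently $C^\infty$-close to $J$ is isomorphic to a fibre. The next lemma is a standard consequence.

**Lemma 7.** *There is a sequence of connected complex manifolds $Y_1,Y_2,\dots$ such that every compact connected complex manifold embeds holomorphically in some $Y_i$.*

*Proof.* There are countably many diffeomorphism types of closed manifolds. On each, the space of complex structures is second countable in the $C^\infty$ topology. By Lindelöf's theorem, countably many Kuranishi families contain all compact connected complex manifolds as fibres.

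Partition the reduced base of each family into countably many connected locally closed complex submanifolds. The total spaces over these submanifolds are the required $Y_i$. ∎

Set $Z=\bigcup_iZ(Y_i)$. This set is thin by Proposition 4. Lemmas 2 and 7 give the following statement.

> **(∗)** If $h\in\mathcal H\setminus Z$, then every meromorphic map $g$ from $E'_h$ to a compact complex space satisfies $dg(\xi)=0$.

Applying (∗) to the restriction of a meromorphic map defined on $E_h$ proves the first part of Theorem B.

For the second part, it suffices to show that the cone $\mathbb C\cdot Z$ is meagre in $\mathcal O(\mathbb C)$. Indeed, if $h$ lies outside this cone, then $th\notin Z$ for every $t\neq0$.

The cone is a countable union of sets $Q$, each a Lipschitz image of a bounded subset of some $\mathbb C^N$. For such a set, let $j:\mathcal O(\mathbb C)\to\mathbb C^{N+1}$ record the first $N+1$ Taylor coefficients. This map is continuous and open, and it is Lipschitz for $\|\cdot\|_{\rho_0}$. So $j(Q)$ lies in a Lipschitz image of a compact subset of $\mathbb C^N$. That image is a compact set of measure zero in $\mathbb C^{N+1}$, and its preimage under $j$ is closed and nowhere dense. Hence the cone is meagre.

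Finally, $\mathcal H$ is open in a Fréchet space, so its residual subsets are dense by Baire's theorem. ∎

**Remark.** The same argument gives random examples. Let $h(v)=\sum_{k\ge0}c_kv^k/k!$, with the $c_k$ independent and uniformly distributed in $\Delta(\varepsilon_0/3)$. Each $j(h)$ has an absolutely continuous distribution. So, almost surely, every $E_{th}$ with $0<|t|\le1$ satisfies the conclusion of Theorem B.

## 6. Proof of Theorem C

We attach $n$ balls to $M$. Each of them forces maps to compact spaces to be constant in one coordinate direction.

**The balls.** Fix $h\in\mathcal H\setminus Z$. Since $E_h\times\mathbb C^{n-2}$ is diffeomorphic to $\mathbb R^{2n}$, it contains a smooth closed ball $D$ whose interior contains the closure of $E'_h\times\Delta(1)^{n-2}$.

For any such $D$, every meromorphic map $g$ from $\operatorname{int}D$ to a compact complex space satisfies
$$dg(\xi)=0.\tag{9}$$
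To see this, apply (∗) to each slice $E'_h\times\{t\}$, $t\in\Delta(1)^{n-2}$, that is not contained in the indeterminacy set. Then use the identity principle.

We also need to flatten boundaries. Suppose that $\zeta$ is a holomorphic coordinate system centred at a boundary point of a smooth closed domain. A diffeomorphism supported in an arbitrarily small neighbourhood of the point makes the domain equal to $\{\operatorname{Re}\zeta_1\ge0\}$ near it. This holds because every orientation-preserving germ of a diffeomorphism fixing the point extends to a diffeomorphism with such support. The same applies with the opposite inequality.

Choose a point of $\partial D$ where $\xi\ne0$. For each $j=1,\dots,n$, choose holomorphic coordinates $\zeta^{(j)}$ centred there in which $\xi=\partial/\partial\zeta^{(j)}_j$. Flattening gives a ball $D_j$ equal to $\{\operatorname{Re}\zeta_1^{(j)}\ge0\}$ near that point. Property (9) holds for each $D_j$.

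**Preparing $M$.** Choose a smoothly and properly embedded ray in $M$ that misses $K$. Take a closed tubular neighbourhood $H\cong\mathbb R^{2n-1}\times[0,\infty)$ of it, also missing $K$, and put $M_0=M\setminus\operatorname{int}H$.

Attaching an open external collar to a manifold with boundary gives a manifold diffeomorphic to its interior. The diffeomorphism can be chosen to be the identity near a given compact subset of the interior. Thus $M\cong\operatorname{int}M_0$ by a diffeomorphism that is the identity near $K$.

After flattening away from $K$, there is a holomorphic coordinate ball in which $M_0$ is given by $\operatorname{Re}\zeta_1\le0$. Let $U^-\subset\operatorname{int}M_0$ be the corresponding open half-ball. Choose distinct points $p_1,\dots,p_n$ on its flat face. Let $U_j\subset\mathbb C^n$ be small balls centred at the $p_j$, with disjoint closures.

**Gluing.** Take the disjoint union of $\operatorname{int}M_0$, the $U_j$ and the $\operatorname{int}D_j$, and make the following identifications.

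* The half $\{\operatorname{Re}\zeta_1<0\}$ of $U_j$ is identified with the corresponding subset of $U^-$.
* The half $\{\operatorname{Re}\zeta_1>0\}$ of $U_j$ is identified with a subset of $\operatorname{int}D_j$, by $\zeta^{(j)}=\zeta-p_j$.

Call the result $M'$. All the identifications are holomorphic.

Put $\sigma_j=U_j\cap\{\operatorname{Re}\zeta_1=0\}$. Smoothly, $M'$ is obtained by gluing the manifolds with boundary
$$\operatorname{int}M_0\cup\bigcup_j\sigma_j\qquad\text{and}\qquad\bigsqcup_j\big(\operatorname{int}D_j\cup\sigma_j\big)$$
along their whole boundaries. In particular $M'$ is Hausdorff, so it is a complex manifold.

By the disc theorem, $\operatorname{int}D_j\cup\sigma_j$ is diffeomorphic to a closed ball with a closed boundary hemisphere removed. It is therefore an external collar $\sigma_j\times[0,\infty)$. Hence $M'\cong\operatorname{int}M_0\cong M$, by diffeomorphisms equal to the identity near $K$.

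Let $J'$ be the resulting complex structure on $M$. It is of Calabi–Eckmann type, because the ball $\operatorname{int}D_1$ contains an elliptic curve.

**All maps are constant.** Let $g$ be a meromorphic map from $M'$ to a compact complex space. By (9), $\partial g/\partial\zeta_j=0$ on one half of $U_j$. By the identity principle this holds on $U_j$, and then on the connected set $U^-$. This is true for every $j$, so $g$ is constant on $U^-$. Since $M'$ is connected, $g$ is constant. ∎
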